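\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[sort,numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathfrak{M}_n}
\newcommand{\Lin}{\mathfrak{L}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1: }}

\title{\bf The Structure-Agnostic Minimax Risk\\ of Every Integral Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the structure-agnostic model of Balakrishnan, Kennedy and Wasserman, all that is known about the nuisance functions is that given pilot estimates are accurate. First-order debiasing is known to be rate-optimal in this model for several families of smooth functionals. We show that a first-order estimator, meaning the sample average of a fixed function, is optimal for \emph{every} integral functional. For all pilots, all integral measures of pilot accuracy and all sample sizes, its worst-case mean squared error is less than $2.62$ times the minimax risk. No differentiability, overlap or boundedness is assumed. The reason is an exact identity: each estimator has the same worst-case risk over the model as over a convex relaxation of it.

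For differentiable functionals we then find the minimax risk with its sharp leading constant. We also determine the cost of not knowing how accurate the pilots are. It is at most logarithmic for a bounded functional and one unknown radius, while with two unknown radii adaptation can be impossible.
\end{abstract}

\section{Introduction}

Functionals such as treatment effects and entropies are often estimated in two stages. A black-box learner produces pilot estimates of the nuisance functions, and a function built from the pilots is then averaged over a fresh sample. Balakrishnan, Kennedy and Wasserman~\cite{bkw} asked whether the second stage can be improved when the only information about the nuisance functions is a bound on the error of the pilots. Their main theorem shows, for three functionals, that its rate cannot be improved in the usual range of pilot errors. Jin and Syrgkanis~\cite{js1,js2} reached the same conclusion for treatment effects and for a large class of linear functionals of regression functions.

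These results match an influence function calculation with a lower bound built from small perturbations of the pilot. They rely on smoothness of the functional, and they identify rates but not constants. The discussion in~\cite{bkw} asks for a unified theory of lower bounds, and for bounds that match in their dependence on the constants defining the model. We provide both for integral functionals.

Our starting point is that a structure-agnostic model lets the nuisance functions oscillate arbitrarily fast. No sample can distinguish fast oscillation between several nuisance values from a random mixture of those values. After passing to mixtures, the law of an observation, the functional and the pilot errors are all linear in the mixing weights. A nonlinear problem thus becomes the estimation of a linear functional over a convex set.

\lead{Our Contributions}
\begin{enumerate}
\item Theorem~\ref{thm:main} shows that first-order estimators are minimax within the factor $(3+\sqrt5)/2$ for every integral functional. It rests on the exact convexification in Theorem~\ref{thm:convex}.
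\item Theorem~\ref{thm:sharp} gives the sharp leading constant of the minimax risk for differentiable integral functionals. It also shows a precise sense in which the classical one-step estimator is optimal, constant included.
\item Theorem~\ref{thm:examples} sharpens each of the three bounds of~\cite{bkw} to an asymptotic equality. It also treats general smooth functionals in the sequence model, the expected conditional covariance with arbitrary pilots, and a non-differentiable functional.
\item Theorem~\ref{thm:adapt} describes what is possible when the pilot errors are unknown.
\end{enumerate}

\subsection{Related Work}

The most general structure-agnostic lower bounds that we know are those of~\cite{js2}. They give rates under regularity assumptions, and use ham-sandwich partitions to hold certain integrals fixed. Our use of Lyapunov's theorem has a similar purpose. Their framework also includes two-sample covariate shift problems, which we do not treat. Related models add smoothness~\cite{bonvini} or information about the noise~\cite{jms}. Another line of work~\cite{gycf,gu,hs} gives the statistician a function class with known approximation and stochastic errors. That is a different model, and our results do not apply to it. Liu, Mukherjee and Robins~\cite{lmr} show that one-step estimators of the quadratic functionals are asymptotically inadmissible. Their comparison is made distribution by distribution, whereas ours concerns worst-case risk.

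The near-optimality of affine estimators for \emph{linear} functionals on \emph{convex} sets is a classical theme~\cite{dl,donoho,jn}. The closest result is Theorem~1 of Polyanskiy and Wu~\cite{pw}, which gives the factor $(1+\sqrt e)^2\approx7.02$ for sample averages under compactness and continuity assumptions. We follow their idea of obtaining a lower bound from the dual of a bias--variance problem. We use the dual differently, which lowers the factor to $2.62$ and replaces the topological assumptions by domination.

Lyapunov's theorem~\cite{lyapunov} was used to remove randomization by Dvoretzky, Wald and Wolfowitz~\cite{dww}. Rapidly oscillating alternatives underlie the impossibility results of~\cite{rb,robinsritov} and the lower bounds of~\cite{ingster,rtlv}. A no-collision argument like ours appears in distribution-free inference~\cite{barber}.

\subsection{Notation}

We write $Pg=\int g\,dP$, and $\Pn g$ for the sample average of $g$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only universal constants. The Lebesgue measure of a set $S$ is $|S|$, and $\|\cdot\|$ is an $L^2$ or $\ell^2$ norm. Pilots are treated as fixed, as they are after conditioning on a training sample.

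\section{Background}

\subsection{Functional Estimation Problems}\label{sec:problems}

We recall the three problems of~\cite{bkw}, and write $\M$ for the minimax mean squared error in each.

\lead{Gaussian Sequence Model} One observes $y_j=\theta_j+\epsilon_j/\sqrt n$ for $j\ge1$, with independent standard normal $\epsilon_j$, and knows that $\|\theta-\wh\theta\|^2\le r$. The target is $\|\theta\|^2$.

\lead{Quadratic Density Functional} One observes a sample from a density $0\le f\le M$ on $\mathbb R^d$ with $\|f-\wh f\|^2\le r$, where $\wh f$ is a density. The target is $\int f^2$.

\lead{Expected Conditional Covariance} One observes copies of $(X,A,Y)$, with $X$ uniform on $[0,1]^d$ and $A,Y$ binary. The functions $\mu(x)=\E[Y\mid X=x]$ and $\pi(x)=\E[A\mid X=x]$ satisfy $\|\mu-\wh\mu\|^2\le r$ and $\|\pi-\wh\pi\|^2\le s$. The target is $\psi=\E\cov(A,Y\mid X)$.

\medskip
When the radii exceed $1/n$ and the pilots are nondegenerate, it is shown in~\cite{bkw} that $\M$ is of order $r^2+1/n$ in the first two problems and $rs+1/n$ in the third.

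\subsection{First-Order Estimators}

We call an estimator \emph{first-order} if it equals $\Pn g$ for a function $g$ that does not depend on the sample. Plugin estimators have this form. So does the \emph{one-step} estimator, for which $g$ is the plugin value plus the estimated influence function. Higher-order $U$-statistics do not. The definition makes sense even when there is no influence function.

\section{Main Results}

We first set up the general model. We then give bounds with a universal constant, sharp constants, and results for unknown radii. All proofs are in the appendices.

\subsection{Integral Functionals in the Black-Box Model}

We observe i.i.d.\ copies $O_1,\dots,O_n$ of $O=(X,W)\in\mathcal X\times\mathcal W$. The two spaces carry $\sigma$-finite measures $\nu$ and $\kappa$, and $\nu$ is non-atomic. Densities are taken with respect to $\nu\otimes\kappa$.

A \emph{state} $u$ assigns to each $x$ a local parameter $u(x)$, in an arbitrary set. Fixed functions $\mathsf p\ge0$, $\mathsf t$ and $\mathsf c_1,\dots,\mathsf c_k\ge0$ define a density, a target and $k$ pilot errors:
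\[
p_u(x,w)=\mathsf p(x,u(x),w),\qquad T(u)=\int\mathsf t(x,u(x))\,d\nu,\qquad C_j(u)=\int\mathsf c_j(x,u(x))\,d\nu .
\]
Let $\U$ be a set of states for which $p_u$ and these integrands are measurable and integrable. We assume only that $\U$ is \emph{closed under splicing}: if $u,v\in\U$ and $S\subset\mathcal X$ is measurable, then the state equal to $u$ on $S$ and to $v$ off $S$ is in $\U$. For radii $\rr=(r_1,\dots,r_k)$, the model is
\[
\G(\rr)=\Big\{u\in\U:\ \int p_u=1,\ \ C_j(u)\le r_j\text{ for all }j\Big\},
\]
which we take to be nonempty. Let $P_u$ be the law with density $p_u$. The minimax risk and the best risk of a first-order estimator are
\begin{align*}
\M(\rr)&=\inf_{\wh T}\sup_{u\in\G(\rr)}\E_u(\wh T-T(u))^2,\\
\Lin(\rr)&=\inf_g\sup_{u\in\G(\rr)}\mathcal R_u(g),\qquad \mathcal R_u(g)=(P_ug-T(u))^2+\frac{\var_u(g)}n .
\end{align*}

\subsubsection{Interpreting the Setup}

Closure under splicing says that the nuisance at one covariate value places no restriction on the nuisance at another. Smoothness and sparsity violate it, while pointwise bounds do not. The pilots enter through the functions $\mathsf c_j$.

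In the density problem, $\mathcal W$ is a point and $u=f$. In the covariance problem, $u(x)$ is the conditional law of $(A,Y)$. An unknown covariate density can be included in $u(x)$, which allows errors such as $\int(\mu-\wh\mu)^2p_X$. The setup also covers entropies, the average treatment effect with or without overlap, averages of conditional quantiles, and the value of an optimal treatment rule. Pilot errors may be measured in $L^q$ for $q<\infty$, or by an $f$-divergence or a log-loss.

\subsection{Matching Lower and Upper Bounds}

\begin{theorem}\label{thm:main}
For every such model, every $\rr$ and every $n\ge1$,
\[
\M(\rr)\ \le\ \Lin(\rr)\ \le\ \frac{3+\sqrt5}{2}\,\M(\rr).
\]
If $\Lin(\rr)$ is finite, the infimum defining it is attained.
\end{theorem}

Thus no estimator, of any order, improves on the best sample average by a factor of $2.62$. The quantity $\Lin$ is the value of a convex problem over functions of a single observation. For the density and covariance problems, it matches the minimax risk with a constant that is free of $M$, the dimension and the pilots.

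The proof uses a relaxation of the model. A \emph{mixture} is a finitely supported probability measure $\lambda=\sum_i\alpha_i\delta_{u_i}$ on $\U$. Put
\[
p_\lambda=\sum_i\alpha_ip_{u_i},\qquad T(\lambda)=\sum_i\alpha_iT(u_i),\qquad C_j(\lambda)=\sum_i\alpha_iC_j(u_i).
\]
Let $\Gb(\rr)$ be the convex set of mixtures with $\int p_\lambda=1$ and $C_j(\lambda)\le r_j$ for all $j$. The individual $u_i$ need not satisfy either constraint. Under $\E_\lambda$ the observations are i.i.d.\ with density $p_\lambda$.

\begin{theorem}\label{thm:convex}
For every $\lambda\in\Gb(\rr)$ and every measurable function $L\ge0$ of the sample,
\[
\E_\lambda L\le\sup\{\E_uL:\ u\in\G(\rr),\ T(u)=T(\lambda)\}.
\]
Consequently every estimator has the same worst-case risk over $\G(\rr)$ and over $\Gb(\rr)$, for every nonnegative loss and every $n$.
\end{theorem}

Two mixtures can have the same density and different targets. The bias terms $r^2$ and $rs$ in~\cite{bkw} are therefore a form of partial identification in the relaxed model.

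\subsection{Sharp Constants}

Suppose that the states are the functions $p=p_u$ themselves, and that the pilot $\wh p\in\U$ is a probability density with law $\wh P$. Take $\rr=r\rho$, with $\rho\in(0,\infty)^k$ fixed. For a bounded function $\phi$, define
\[
R(p)=T(p)-T(\wh p)-\int\phi\,(p-\wh p),\qquad \varphi=\phi-\wh P\phi,\qquad \sigma^2=\wh P\varphi^2 .
\]
We assume that $\phi$ is a derivative of $T$ in the following sense.
\begin{itemize}
\item[(A1)] For each $p\in\U$, the function $p_\alpha=\wh p+\alpha(p-\wh p)$ is in $\U$ for all small $|\alpha|$. As $\alpha\to0$, $R(p_\alpha)=o(\alpha)$ and $C_j(p_\alpha)=O(\alpha^2)$.
\item[(A2)] We have $\sigma>0$, and $\wh p(1+\alpha_0\varphi)\in\U$ for some $\alpha_0\ne0$. Also, $\sup_{p\in\G(r\rho)}\var_p(\varphi)\to\sigma^2$ as $r\to0$.
\end{itemize}
The one-step estimator is $\wh T_{\rm os}=T(\wh p)+\Pn\varphi$. Its largest biases in the two directions are governed by
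\[
L_\pm=\sup\Big\{\pm\sum_ia_iR(p_i):\ a_i\ge0,\ p_i\in\U,\ \sum_ia_iC_j(p_i)\le\rho_j\text{ for all }j\Big\},
\]
where the sums are finite.

\begin{theorem}\label{thm:sharp}
Assume (A1), (A2) and $L_\pm<\infty$. Let $r\to0$ and $nr\to\infty$.
\begin{enumerate}
\item {\bf Minimax Risk:} We have
\[
\M(r\rho)=(1+o(1))\Big[\frac{\sigma^2}n+\frac{(L_++L_-)^2}{4}\,r^2\Big],
\]
and this is attained by $\wh T_{\rm os}+r(L_+-L_-)/2$.
\item {\bf Optimality of the One-Step Estimator:} The worst-case risk of $\wh T_{\rm os}$ over $\G(r\rho)$ is at most $(1+o(1))U$, where $U=\sigma^2/n+\max(L_+,L_-)^2r^2$. Conversely, let $r'\le r$ and $nr'\to\infty$. Any estimator whose worst-case risk over $\G(r'\rho)$ is at most $(1+o(1))\sigma^2/n$ has worst-case risk at least $(1-o(1))U$ over $\G(r\rho)$.
\end{enumerate}
\end{theorem}

So the one-step estimator is asymptotically minimax when $L_+=L_-$. Otherwise it can lose a factor of up to four. That loss is shared by every estimator that is efficient when the pilots are accurate.

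For example, consider $\int f\log f$ on $[0,1]^d$, with $0\le f\le M$ and $\|f-\wh f\|^2\le r$. Let $\wh f$ be nonconstant and bounded away from $0$ and $M$. The ratio $\{z\log(z/\wh f)-z+\wh f\}/(z-\wh f)^2$ is positive and decreasing in $z$, and equals $1/\wh f$ at $z=0$. Hence $L_-=0$, $L_+=1/\essinf\wh f$, and
\[
\M\sim\frac{\var_{\wh f}(\log\wh f)}{n}+\frac{r^2}{4(\essinf\wh f)^2}.
\]
A Hessian calculation would give half this value of $L_+$, because it misses large errors on small sets.

As a second example, we observe $(X,A,AY)$, with $X$ uniform and $A,Y$ binary. The target is the mean potential outcome $\int\mu$, where now $\mu=\E[Y\mid X,A=1]$. Let $\wh\mu$ and $\wh\pi$ be bounded away from $0$ and $1$, and let their squared errors $r$ and $s$ have a fixed ratio. Here $R=-\int(\mu-\wh\mu)(\pi-\wh\pi)/\wh\pi$, so $L_+=L_-$ and
\[
\M\sim\frac1n\int\frac{\wh\mu(1-\wh\mu)}{\wh\pi}+\frac{rs}{(\essinf\wh\pi)^2}.
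\]

We now return to the problems of Section~\ref{sec:problems}, and add a non-differentiable one. Asymptotic statements are for radii that tend to zero while $n$ times each radius tends to infinity.

\begin{theorem}\label{thm:examples}
The following hold.
\begin{enumerate}
\item {\bf Gaussian Sequence Model:} Fix $\wh\theta$. Let the target satisfy $T(\wh\theta+h)=T(\wh\theta)+\langle a,h\rangle+\langle h,Hh\rangle+o(\|h\|^2)$, with $H$ bounded and self-adjoint. Let $[\ell_-,\ell_+]$ be the smallest interval containing $0$ and the essential spectrum of $H$. Then
\[
\M=(1+o(1))\frac{\|a\|^2}n+\frac{(\ell_+-\ell_-)^2}4\,r^2+o(r^2).
\]
In particular, $\M\sim4\|\wh\theta\|^2/n+r^2/4$ for the target $\|\theta\|^2$.

\item {\bf Quadratic Density Functional:} Let $\sigma^2=\int\wh f^3-(\int\wh f^2)^2$. Fix $M$. Uniformly over pilots with $\wh f\le M/2$ and $\sigma$ bounded away from zero,
\[
\M\sim4\sigma^2/n+r^2/4 .
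\]

\item {\bf Expected Conditional Covariance:} Let $V$ be the supremum of $\int\min(\pi,1-\pi,\mu,1-\mu)$ over the model. For all $[0,1]$-valued pilots, all $r,s\in[0,1]$ and all $n$,
\[
\M\asymp rs+\min(V^2,V/n).
\]
Next let $\sigma^2(x)$ be the largest variance of $(A-\wh\pi(x))(Y-\wh\mu(x))$ over binary pairs $(A,Y)$ with means $\wh\pi(x)$ and $\wh\mu(x)$. Fix $\varepsilon>0$. Uniformly over pilots with values in $[\varepsilon,1-\varepsilon]$,
\[
\M\sim rs+\frac1n\int\sigma^2(x)\,dx .
\]

\item {\bf Bayes Error:} Let $X$ be uniform on $[0,1]^d$, let $Y$ be binary, and put $\tau=\E[Y\mid X]-1/2$. The target is $\int|\tau|$, which is $1/2$ minus the Bayes error. Suppose that $\|\tau-\wh\tau\|^2\le r$, where $|\wh\tau|\le1/4$ and $1/n\le r\le1/16$. Let $h_r$ be the least $h$ with $h^2\,|\{|\wh\tau|\le h\}|\ge r$. Then
\[
\M\asymp(r/h_r)^2+1/n .
\]
\end{enumerate}
\end{theorem}

It was suggested in~\cite{bkw} that first-order optimality should extend to general smooth functionals in the sequence model. By part~1, when $H\ne0$ and $r^2\gg1/n$, the one-step estimator is rate-optimal exactly when $H$ is not compact. In part~4, if $|\{|\wh\tau|\le h\}|\asymp h^\alpha$ for $h\le1/4$, the first term is of order $r^{(2+2\alpha)/(2+\alpha)}$.

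\subsection{Unknown Radii}

The optimal $g$ in Theorem~\ref{thm:main} may depend on $\rr$. The next result shows that this dependence cannot be removed in general, and that it is mild when only one scale is unknown.

\begin{theorem}\label{thm:adapt}
The following hold.
\begin{enumerate}
\item {\bf One Unknown Radius:} Fix $\rho\in[0,\infty)^k$, and suppose that $|T|\le1$ on $\bigcup_r\G(r\rho)$. For $n\ge2$ there is a single estimator such that, for all $r\ge0$,
\[
\sup_{u\in\G(r\rho)}\E_u(\wh T-T(u))^2\lesssim(\log n)\big(\M(r\rho)+n^{-2}\big).
\]
There is a model in which $\log n$ cannot be replaced by $o(\log n)$.
\item {\bf Two Unknown Radii:} There is a model with $k=2$, and fixed radii $\rr$ and $\rr'$, such that $\M(\rr)=0$ and $\M(\rr')\le1/(4n)$. Yet for every $n$, every estimator has worst-case risk at least $1/64$ over one of $\G(\rr)$ and $\G(\rr')$.
\end{enumerate}
\end{theorem}

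The example in part~2 is the expected conditional variance, with pilots for the conditional mean and variance. Over $\G(\rr)$ the one-step estimator is inconsistent although the minimax risk is zero. So Theorem~\ref{thm:main} would be false with the one-step estimator in place of the best sample average.

\section{Discussion and Extensions}

For integral functionals, the optimality of first-order estimators follows from convexity and does not need a second-order expansion. Theorem~\ref{thm:convex} holds for any loss, so it applies equally to tests and confidence intervals. Its proof is unchanged for vector-valued $T$. The convexification therefore also applies to functions of several integrals, such as the effect of treatment on the treated, although Theorem~\ref{thm:main} need not.

We have not found the best constant in Theorem~\ref{thm:main}. The corresponding constant for linear functionals in Gaussian noise is about $1.25$~\cite{donoho}. Our sharp constants are asymptotic, and Theorem~\ref{thm:sharp} takes the radii in fixed proportions. Finally, models with an unknown parameter shared across covariate values, such as the partially linear model, are not closed under splicing and require further work.

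\begin{thebibliography}{99}\small
\bibitem{at} J.-Y. Audibert and A. Tsybakov. Fast learning rates for plug-in classifiers. \emph{Ann. Statist.} 35, 2007.
\bibitem{bkw} S. Balakrishnan, E. Kennedy and L. Wasserman. The fundamental limits of structure-agnostic functional estimation. \emph{Statist. Sci.} 41, 2026. arXiv:2305.04116.
\bibitem{barber} R. F. Barber. Is distribution-free inference possible for binary regression? \emph{Electron. J. Stat.} 14, 2020.
\bibitem{bonvini} M. Bonvini, E. Kennedy, O. Dukes and S. Balakrishnan. Doubly-robust inference and optimality in structure-agnostic models with smoothness. arXiv:2405.08525, 2024.
\bibitem{bl} L. Brown and M. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24, 1996.
\bibitem{donoho} D. Donoho. Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 1994.
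\bibitem{dl} D. Donoho and R. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 1991.
\bibitem{dww} A. Dvoretzky, A. Wald and J. Wolfowitz. Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Ann. Math. Statist.} 22, 1951.
\bibitem{gl} R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
\bibitem{gu} Y. Gu. Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541, 2026.
\bibitem{gycf} Y. Gu, Q. Yin, T. Cai and J. Fan. Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368, 2026.
\bibitem{halmos} P. Halmos and L. Savage. Application of the Radon--Nikodym theorem to the theory of sufficient statistics. \emph{Ann. Math. Statist.} 20, 1949.
\bibitem{hl} J. Hodges and E. Lehmann. Some applications of the Cram\'er--Rao inequality. \emph{Proc. Second Berkeley Symp.}, 1951.
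\bibitem{hs} H. Hu and D. Simchi-Levi. Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997, 2026.
\bibitem{ingster} Y. Ingster and I. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{jms} J. Jin, L. Mackey and V. Syrgkanis. It's hard to be normal: the impact of noise on structure-agnostic estimation. 2025.
\bibitem{js1} J. Jin and V. Syrgkanis. Structure-agnostic optimality of doubly robust learning for treatment effect estimation. \emph{COLT}, 2025.
\bibitem{js2} J. Jin and V. Syrgkanis. Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341, 2025.
\bibitem{jn} A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. \emph{Ann. Statist.} 37, 2009.
\bibitem{lepski} O. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 1990.
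\bibitem{lmr} L. Liu, R. Mukherjee and J. Robins. On the asymptotic inadmissibility of double machine learning estimators under structure-agnostic models. arXiv:2606.22391, 2026.
\bibitem{lyapunov} A. Lyapunov. Sur les fonctions-vecteurs compl\`etement additives. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 4, 1940.
\bibitem{pw} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{rb} Y. Ritov and P. Bickel. Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} 18, 1990.
\bibitem{robinsritov} J. Robins and Y. Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16, 1997.
\bibitem{rtlv} J. Robins, E. Tchetgen Tchetgen, L. Li and A. van der Vaart. Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 2009.
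\end{thebibliography}

\appendix

\section{Preliminaries}

The first lemma is a weighted van Trees inequality~\cite{gl}. Its prior is the least favorable prior of the binomial problem; see~\cite{hl}.

\begin{lemma}\label{lem:info}
For $z\in[-1,1]$, let the data be an i.i.d.\ sample from a density that is affine in $z$. Suppose that the Fisher information of the sample satisfies
\[
I(z)\le\frac{\gamma^2+\gamma'z}{1-z^2}\qquad(|z|<1),
\]
for some $\gamma>0$ and $\gamma'\in\mathbb R$. Let $\varpi$ be the probability density proportional to $(1-z^2)^{\gamma/2-1}$. Then for every estimator $\wh T$ and all $t_0,\Delta\in\mathbb R$,
\[
\int\E_z(\wh T-t_0-\Delta z)^2\,\varpi(z)\,dz\ \ge\ \frac{\Delta^2}{(1+\gamma)^2}.
\]
The same holds for a Gaussian shift model with mean affine in $z$, if $\wh T$ is bounded.
\end{lemma}

\begin{proof}
Call the left side $B$, and suppose it is finite. In the i.i.d.\ case, each interior density dominates all the others up to a constant. So $\wh T$ is square integrable for all $z$, and $m(z)=\E_z\wh T$ is a polynomial. In the Gaussian case $m$ is smooth. In both cases $m'^2\le I\var_z(\wh T)$.

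Put $b=m-t_0-\Delta z$ and $q=(1-z^2)\varpi$. Then $q(\pm1)=0$ and $q'=-\gamma z\varpi$. Also $\int z\varpi=0$, $\int z^2\varpi=1/(1+\gamma)$ and $\int q=\gamma/(1+\gamma)$. Integration by parts and Cauchy--Schwarz give
\[
\frac{|\Delta|\gamma}{1+\gamma}=\Big|\int(qm'+q'b)\Big|
\le\sqrt B\,\Big(\int\big[(1-z^2)^2I+\gamma^2z^2\big]\varpi\Big)^{1/2}.
\]
The last integral is at most $(\gamma^3+\gamma^2)/(1+\gamma)=\gamma^2$.
\end{proof}

The second lemma reduces first-order estimation to finite models.

\begin{lemma}\label{lem:compact}
Let $\mathcal H$ be a set of states with $\int p_u=1$, and let $\Lambda<\infty$. Suppose that for each finite $F\subset\mathcal H$ there is $g_F$ with $\mathcal R_u(g_F)\le\Lambda$ for all $u\in F$. Then there is a measurable $g$ with $\mathcal R_u(g)\le\Lambda$ for all $u\in\mathcal H$.
\end{lemma}

\begin{proof}
Take an ultrafilter on the finite subsets of $\mathcal H$ that contains $\{F:u\in F\}$ for each $u$. If $u\in F$, then $P_ug_F^2\le n\Lambda+(|T(u)|+\sqrt\Lambda)^2$. Hence $g_F$ has a weak limit $g^u$ in $L^2(P_u)$ along the ultrafilter. Since $\mathcal R_u$ is convex and continuous, $\mathcal R_u(g^u)\le\Lambda$.

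For bounded $h$, the map $g\mapsto\int gh\min(p_u,p_v)$ is continuous on both $L^2(P_u)$ and $L^2(P_v)$. Therefore $g^u=g^v$ almost everywhere on $\{p_up_v>0\}$.

A dominated family of laws has a countable subfamily with the same common null sets~\cite{halmos}. So there are $u_1,u_2,\dots$ such that every $P_u$ is concentrated on $\bigcup_l\{p_{u_l}>0\}$. Set $g=g^{u_l}$ where $l$ is the first index with $p_{u_l}>0$, and set $g=0$ where there is no such index. Then $g=g^u$ holds $P_u$-almost surely, for every $u$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:convex}}

\subsection{Proof of Theorem~\ref{thm:convex}}

Write $\lambda=\sum_i\alpha_i\delta_{u_i}$. Consider the following finite list of nonnegative $\nu$-integrable functions: $\int p_{u_i}(\cdot,w)\,d\kappa(w)$, the $\mathsf c_j(\cdot,u_i(\cdot))$, and the positive and negative parts of $\mathsf t(\cdot,u_i(\cdot))$.

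Lyapunov's theorem~\cite{lyapunov} states that a non-atomic vector measure with values in a finite-dimensional space has convex range. So any measurable set can be cut into two parts on which each function in the list has equal integrals. Cut $\mathcal X$ in this way, then cut both halves, and continue. Let $b_l(x)\in\{0,1\}$ record the side containing $x$ at stage $l$.

For each nonzero $f$ in the list, the $b_l$ are independent fair bits under the normalized measure $f\,d\nu$. Thus $\xi=\sum_l2^{-l}b_l\bmod1$ satisfies
\begin{equation}\label{eq:uniform}
\int_{\{\xi\in B\}}f\,d\nu=|B|\int f\,d\nu
\end{equation}
for every $f$ in the list and every Borel set $B\subset[0,1)$.

Let $K$ be a power of two, and define the cells $S_l=\{(l-1)/K\le\xi<l/K\}$ for $1\le l\le K$. Partition $[0,1)$ into intervals $J_i$ of lengths $\alpha_i$. Draw independent uniform variables $Z=(Z_1,\dots,Z_K)$. Give $x\in S_l$ the label $i$ if $K\xi(x)+Z_l\bmod1$ lies in $J_i$. Let $u_Z$ be the state that equals $u_i$ on the points with label $i$. It belongs to $\U$, by splicing.

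For every value of $Z$, the points with label $i$ form a set $\{\xi\in B\}$ with $|B|=\alpha_i$. By~\eqref{eq:uniform}, the state $u_Z$ has exactly the same total mass, target and pilot errors as $\lambda$. Hence $u_Z\in\G(\rr)$ and $T(u_Z)=T(\lambda)$.

Let $D_K$ be the event that $X_1,\dots,X_n$ lie in different cells. For fixed points in different cells, the labels are independent with law $(\alpha_i)$. So $\E_Z\prod_{m=1}^np_{u_Z}(o_m)=\prod_{m=1}^np_\lambda(o_m)$ on $D_K$. By Tonelli's theorem,
\[
\sup_Z\E_{u_Z}L\ \ge\ \E_Z\E_{u_Z}[L\mathbf 1_{D_K}]=\E_\lambda[L\mathbf 1_{D_K}].
\]
Under $p_\lambda$ the variable $\xi(X)$ is uniform, again by~\eqref{eq:uniform}. Thus $D_K$ increases to an event of probability one, and monotone convergence proves the inequality.

For the last assertion, take $L$ to be the loss of the estimator when the target is $T(\lambda)$, and note that $\G(\rr)\subset\Gb(\rr)$. \qed

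\subsection{Proof of Theorem~\ref{thm:main}}

The first inequality is immediate. For a finite $F\subset\G(\rr)$, put $\Lambda=\inf_g\max_{u\in F}\mathcal R_u(g)$. We will show that this infimum is attained and that $\Lambda\le\frac{3+\sqrt5}2\M(\rr)$. Lemma~\ref{lem:compact}, applied with the supremum of these values over $F$, then gives both remaining claims.

\lead{Step 1. A least favorable prior} The function $\max_{u\in F}\mathcal R_u$ is convex, continuous and coercive on $L^2(\sum_{u\in F}P_u)$. So it has a minimizer $g$. We may assume $\Lambda>0$.

At the minimizer, some convex combination of the gradients of the active functions vanishes. Thus there are states $u_i\in F$ and weights $\omega_i>0$ summing to one with the following properties. Write $P_i=P_{u_i}$, $p_i=p_{u_i}$, $t_i=T(u_i)$, $b_i=P_ig-t_i$ and $v_i=\var_{u_i}(g)$. Then $b_i^2+v_i/n=\Lambda$ for each $i$, and
\begin{equation}\label{eq:kkt}
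\sum_i\omega_ib_ip_i=-\frac1n\sum_i\omega_i(g-P_ig)\,p_i\qquad\text{almost everywhere.}
\end{equation}
Integrating~\eqref{eq:kkt} against $1$ and against $g$ gives
\begin{equation}\label{eq:moments}
\sum_i\omega_ib_i=0,\qquad\sum_i\omega_ib_it_i=-\sum_i\omega_i(v_i/n+b_i^2)=-\Lambda .
\end{equation}

\lead{Step 2. Tilting the prior} Put
\[
e_i=b_i/\sqrt\Lambda\in[-1,1],\qquad d_i=\max(|e_i|,1/2),\qquad m=\sum_i\omega_id_i\in[1/2,1].
\]
For $z\in[-1,1]$, let $\lambda_z$ give weight $\omega_i(d_i-ze_i)/m$ to $u_i$. These weights are nonnegative, and they sum to one by~\eqref{eq:moments}. So $\lambda_z\in\Gb(\rr)$. Again by~\eqref{eq:moments}, $T(\lambda_z)$ is affine in $z$ with slope $\Delta=\sqrt\Lambda/m$.

\lead{Step 3. The Fisher information} By~\eqref{eq:kkt}, the derivative of $p_{\lambda_z}$ in $z$ is
\[
\dot p=\frac1{nm\sqrt\Lambda}\sum_i\omega_i(g-P_ig)\,p_i .
\]
For $|z|<1$, Cauchy--Schwarz gives
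\[
\frac{\dot p^2}{p_{\lambda_z}}\le\frac1{n^2m\Lambda}\sum_i\frac{\omega_i(g-P_ig)^2p_i}{d_i-ze_i}.
\]
Now $v_i=n\Lambda(1-e_i^2)$ and $d_i^2-z^2e_i^2\ge d_i^2(1-z^2)$. The information in the sample therefore satisfies
\[
I(z)\le\frac1m\sum_i\frac{\omega_i(1-e_i^2)}{d_i-ze_i}
\le\frac1{1-z^2}\cdot\frac1m\sum_i\omega_i(1-e_i^2)\frac{d_i+ze_i}{d_i^2}.
\]
We also have $(1-e_i^2)/d_i\le4(1-d_i)$. Indeed, if $d_i=1/2$ the left side is at most $2$, and if $d_i=|e_i|$ it is at most $3(1-d_i)$. Hence the hypothesis of Lemma~\ref{lem:info} holds for every $\gamma>2\sqrt{(1-m)/m}$.

\lead{Step 4. Conclusion} By Theorem~\ref{thm:convex} and Lemma~\ref{lem:info},
\[
\M(\rr)\ge\frac{\Lambda}{\big(m+2\sqrt{m(1-m)}\big)^2}.
\]
Writing $2m-1=\cos\vartheta$ with $\vartheta\in[0,\pi/2]$, we get
\[
m+2\sqrt{m(1-m)}=\tfrac12+\tfrac12\cos\vartheta+\sin\vartheta\le\frac{1+\sqrt5}2 .
\]
The square of the right side is $(3+\sqrt5)/2$. \qed

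\section{Proof of Theorem~\ref{thm:sharp}}

Convexity lets us add a lower bound for the bias to a lower bound for the variance.

\begin{lemma}\label{lem:add}
Let $p_0$ be a probability density with law $P_0$, and let $|h|\le1$ with $P_0h^2>0$. Let $u_\pm\in\G(\rr)$ have densities $p_0(1\pm h)$, and put $2\Delta=T(u_+)-T(u_-)$. For $\beta\in(0,1)$ set
\[
S=\frac{(1-\beta)\Delta^2}{\big(\beta^{-1}+\sqrt{nP_0h^2}\big)^2}.
\]
For every estimator there is a number $c$ such that, for all $\widetilde\rr\ge\rr$ and all $\lambda\in\Gb(\widetilde\rr)$ with $p_\lambda=p_0$,
\begin{equation}\label{eq:add}
\sup_{u\in\G(\widetilde\rr)}\E_u(\wh T-T(u))^2\ge S+\big(c-(1-\beta)T(\lambda)\big)^2 .
\end{equation}
In particular, if two mixtures in $\Gb(\rr)$ have density $p_0$ and their targets differ by $2B$, then $\M(\rr)\ge S+(1-\beta)^2B^2$.
\end{lemma}

\begin{proof}
For $|z|\le1$, the mixture
\[
(1-\beta)\lambda+\beta\Big(\frac{1+z}2\delta_{u_+}+\frac{1-z}2\delta_{u_-}\Big)
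\]
lies in $\Gb(\widetilde\rr)$. Its density is $p_0(1+\beta zh)$, and its target is $(1-\beta)T(\lambda)+t(z)$, where $t$ is affine with slope $\beta\Delta$. Neither the density nor $t$ depends on $\lambda$. The Fisher information is at most $\gamma^2=n\beta^2P_0h^2/(1-\beta)$.

Draw $z$ from the prior of Lemma~\ref{lem:info}. If $\wh T$ is not square integrable under the joint law, the left side of~\eqref{eq:add} is infinite by Theorem~\ref{thm:convex}. Otherwise let $c$ be the mean of $\wh T-t(z)$. Lemma~\ref{lem:info} shows that the variance of $\wh T-t(z)$ is at least $\beta^2\Delta^2/(1+\gamma)^2\ge S$. Theorem~\ref{thm:convex} now gives~\eqref{eq:add}. The last claim follows by averaging~\eqref{eq:add} over the two mixtures.
\end{proof}

\lead{Upper bounds} For $p\in\G(r\rho)$, the bias of $\wh T_{\rm os}$ is $-R(p)$. Taking a single term with weight $1/r$ in the definition of $L_\pm$ shows that $-rL_-\le R(p)\le rL_+$. Together with (A2), this proves both upper bounds.

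\lead{Mixtures with the density of the pilot} We construct $\lambda_\pm\in\Gb(r\rho)$ with
\begin{equation}\label{eq:lpm}
p_{\lambda_\pm}=\wh p,\qquad T(\lambda_\pm)=T(\wh p)\pm(1-o(1))\,rL_\pm .
\end{equation}
Note that $C_j(\wh p)=0$ by (A1). If $L_+=0$, take $\lambda_+=\delta_{\wh p}$. Otherwise fix $\eta>0$, and choose $a_i$ and $p_i$ with
\[
\sum_ia_iC_j(p_i)<\rho_j\quad\text{for all }j,\qquad\sum_ia_iR(p_i)>(1-\eta)L_+ .
\]
Let $p_i'=\wh p-\alpha(p_i-\wh p)$. By (A1), for a small fixed $\alpha>0$ these are states, and the strict inequalities persist after we add the $p_i'$ to the sums with weights $a_i/\alpha$.

For small $r$, give weight $ra_i$ to $p_i$, weight $ra_i/\alpha$ to $p_i'$, and the remaining weight to $\wh p$. This mixture has density $\wh p$ and lies in $\Gb(r\rho)$. The linear term in $R$ cancels, so its target exceeds $T(\wh p)$ by an amount between $(1-\eta)rL_+$ and $rL_+$. Letting $\eta\to0$ slowly gives $\lambda_+$. The construction of $\lambda_-$ is the same.

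\lead{Lower bounds} Let $h=c_0\sqrt{r'}\,\varphi$, where $c_0>0$ is a small constant. By (A1) and (A2), the states $\wh p(1\pm h)$ lie in $\G(r'\rho)$ for large $n$, and $\Delta=(1+o(1))c_0\sqrt{r'}\sigma^2$. With $\beta=(nr')^{-1/4}$, Lemma~\ref{lem:add} has $S=(1-o(1))\sigma^2/n$. Taking $r'=r$ and using~\eqref{eq:lpm} proves part~1.

For part~2, first apply~\eqref{eq:add} with radius $r'\rho$ and $\lambda=\delta_{\wh p}$. The assumption on the estimator forces $c=(1-\beta)T(\wh p)+o(n^{-1/2})$. Then apply~\eqref{eq:add} with radius $r\rho$ and $\lambda=\lambda_\pm$. The worst-case risk is at least
\[
(1-o(1))\frac{\sigma^2}{n}+\big((1-o(1))rL_\pm-o(n^{-1/2})\big)^2
\]
for both signs, and the larger of these is $(1-o(1))U$. \qed

\section{Proof of Theorem~\ref{thm:examples}}

\subsection{The Gaussian Sequence Model}

Write $h=\theta-\wh\theta$, and fix $\eta>0$.

\lead{Upper bound} Let $F$ be the part of $H$ with spectrum outside $[\ell_--\eta,\ell_++\eta]$. It has finite rank, and $\langle h,(H-F)h\rangle$ lies in $[(\ell_--\eta)r,(\ell_++\eta)r]$. Use the estimator
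\[
T(\wh\theta)+\langle a,y-\wh\theta\rangle+\langle y-\wh\theta,F(y-\wh\theta)\rangle+r(\ell_++\ell_-)/2 .
\]
Its third term differs from $\langle h,Fh\rangle$ by $O(\sqrt{r/n}+1/n)=o(r)$ in $L^2$. Its root mean squared error is therefore at most
\[
\big\{\|a\|^2/n+((\ell_+-\ell_-)/2+\eta)^2r^2\big\}^{1/2}+o(r).
\]
Now let $\eta\to0$.

\lead{Lower bound} The target is bounded on the model for small $r$, so we may assume that $\wh T$ is bounded. Let $\mathcal R$ be its worst-case risk. Let $e$ be a unit vector with $a=\|a\|e$. For $|z|\le1$ and $\ell\in\{\ell_-,\ell_+\}$, take $h=z\sqrt{\eta r}\,e+v$, with $v$ as follows.

If $\ell=0$, put $v=0$. Otherwise $\ell$ is in the essential spectrum, so the spectral subspace for $[\ell-\eta,\ell+\eta]$ has infinite dimension. For any $N$, choose orthonormal vectors $e_1,\dots,e_N$ in it that are orthogonal to $e$. Put $v=\sqrt{(1-\eta)r/N}\sum_i\zeta_ie_i$, with independent random signs $\zeta_i$.

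In both cases $\|h\|^2\le r$, and
\[
\big|T(\wh\theta+h)-t(z)-r\ell\big|\le\delta,\qquad t(z)=T(\wh\theta)+z\sqrt{\eta r}\,\|a\|,
\]
where $\delta=K\sqrt\eta\,r+o(r)$ and $K$ depends only on $\|H\|$. The $\chi^2$ divergence of the mixture over signs from the law with $v=0$ is $\cosh(n(1-\eta)r/N)^N-1$. This tends to zero as $N\to\infty$. Hence, under the law with $v=0$,
\[
\E_z(\wh T-t(z)-r\ell)^2\le(\sqrt{\mathcal R}+\delta)^2 .
\]
Average over the two values of $\ell$, and apply Lemma~\ref{lem:info} with $\gamma^2=n\eta r$. This gives
\[
(\sqrt{\mathcal R}+\delta)^2\ge\frac{(\ell_+-\ell_-)^2r^2}4+\frac{\eta r\|a\|^2}{(1+\sqrt{n\eta r})^2}.
\]
The last term is $(1-o(1))\|a\|^2/n$. Letting $\eta\to0$ completes the proof.

\subsection{The Quadratic Density Functional}

Let $Q=\int\wh f^2$, so that $2\sigma^2/M\le Q\le M/2$. The estimator $2\Pn\wh f-Q+r/2$ has bias $r/2-\|f-\wh f\|^2$, of size at most $r/2$. Its variance is at most
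\[
\frac4n\int f(\wh f-Q)^2=\frac4n\Big(\sigma^2+\int(f-\wh f)\,\wh f\,(\wh f-2Q)\Big)\le\frac4n\big(\sigma^2+M\sqrt{rQ}\big).
\]

For the lower bound we may assume $r\le Q$. Give weight $r/(2Q)$ to each of the states $0$ and $2\wh f$, and the remaining weight to $\wh f$. This mixture has density $\wh f$, pilot error $r$ and target $Q+r$. The state $\wh f$ itself has target $Q$, so we may take $B=r/2$ in Lemma~\ref{lem:add}.

Let $h=\alpha(\wh f-Q)$ with $\alpha=2\sqrt{r/Q}/M$. Then $|h|\le\sqrt{r/Q}\le1$, so the states $\wh f(1\pm h)$ are in the model. Here $\Delta=2\alpha\sigma^2$ and $P_0h^2=\alpha^2\sigma^2$. With $\beta=(nr)^{-1/4}$, Lemma~\ref{lem:add} gives the result.

\subsection{The Expected Conditional Covariance}

Let $\phi=(A-\wh\pi(X))(Y-\wh\mu(X))$. Then
\begin{equation}\label{eq:dr}
P\phi-\psi=\int(\pi-\wh\pi)(\mu-\wh\mu),\qquad|P\phi-\psi|\le\sqrt{rs}.
\end{equation}

\lead{Arbitrary pilots, upper bound} Put $d(t)=\min(t,1-t)$ and $v=\min(d(\pi),d(\mu))$. Given the means, the conditional covariance ranges over an interval of length $v$ that contains $0$. So the estimator $0$ has risk at most $V^2$.

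Next let $\pi'=(\pi+\wh\pi)/2$ and $\mu'=(\mu+\wh\mu)/2$. This pair is allowed by the model. We have $d(\pi)\le2d(\pi')$ and $|\pi-\wh\pi|\le2d(\pi')$. Therefore
\[
\E[\phi^2\mid X]\le\pi(1-\pi)+(\pi-\wh\pi)^2\le4d(\pi'),
\]
and likewise $\E[\phi^2\mid X]\le4d(\mu')$. So $P\phi^2\le4V$, and $\Pn\phi$ has risk at most $rs+4V/n$.

\lead{Arbitrary pilots, lower bound} Fix a pair $(\pi,\mu)$ allowed by the model. Let the conditional covariance cross its whole range, affinely in $z\in[-1,1]$. The four cell probabilities have slopes $\pm v/2$. Two of them are at least $(1+z)v/2$, and the other two are at least $(1-z)v/2$. Thus $I(z)\le2n\int v/(1-z^2)$, while $\psi$ has slope $\int v/2$. Lemma~\ref{lem:info} and a supremum over $(\pi,\mu)$ give
\[
\M\ge\frac{V^2}{4(1+\sqrt{2nV})^2}\asymp\min(V^2,V/n).
\]

For each $x$, choose measurably two subintervals of $[0,1]$: one of length $\sqrt s/2$ containing $\wh\pi(x)$, and one of length $\sqrt r/2$ containing $\wh\mu(x)$. Let $u_0$ take $(\pi,\mu)$ at the left endpoints and $u_1$ at the right endpoints, with $A$ and $Y$ conditionally independent in both. Their equal mixture lies in $\Gb(r,s)$ and has target $0$. Its density, viewed as a single state, lies in $\G(r,s)$ and has target $\sqrt{rs}/16$. Theorem~\ref{thm:convex} gives $\M\ge rs/1024$.

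\lead{Sharp constant, upper bound} Fix $x$, and consider binary pairs with means $\wh\pi(x),\wh\mu(x)$ and covariance $c$. Then $\E\phi=c$, and $\E\phi^2=k_0+k_1c$ is affine in $c$. Let $c^*(x)$ be the feasible value maximizing $k_0+k_1c-c^2$. By first-order optimality, every feasible $c$ satisfies
\[
\E(\phi-c^*)^2=\sigma^2(x)+(k_1-2c^*)(c-c^*)\le\sigma^2(x).
\]
A binary pair with means $\pi,\mu$ is within total variation distance $|\pi-\wh\pi|+|\mu-\wh\mu|$ of a pair with means $\wh\pi,\wh\mu$. Hence, throughout the model,
\[
P(\phi-c^*(X))^2\le\int\sigma^2(x)\,dx+4(\sqrt r+\sqrt s).
\]
Also $\sigma^2(x)\ge\varepsilon^2/4$, by taking $c=0$. By~\eqref{eq:dr}, the estimator $\Pn(\phi-c^*(X))+\int c^*$ attains the stated risk.

\lead{Sharp constant, lower bound} Fix $\eta\in(0,1)$. Let $p_0$ have means $\wh\pi,\wh\mu$ and conditional covariance $(1-\eta)c^*$. Its cell probabilities are at least $\eta\varepsilon^2$. By concavity in $c$,
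\[
\sigma_0^2:=\E_0\var_0(\phi\mid X)\ge(1-\eta)\int\sigma^2(x)\,dx .
\]
For signs $\zeta$ and $\zeta'$, set $\pi=\wh\pi+\zeta\sqrt s$ and $\mu=\wh\mu+\zeta\zeta'\sqrt r$, keeping $P(A=Y=1\mid X)$ as under $p_0$. These are states in the model for large $n$. Averaging over $\zeta$ gives a mixture with density $p_0$ and target $\psi(p_0)-\zeta'\sqrt{rs}$. So we may take $B=\sqrt{rs}$.

Let $h=\alpha(\phi-\E_0[\phi\mid X])$ with $\alpha=\sqrt{\min(r,s)}/2$. Since $|h|\le2\alpha$, the states $p_0(1\pm h)$ are in the model. The remainder in~\eqref{eq:dr} is the same for both of them, so $\Delta=\alpha\sigma_0^2$. Also $P_0h^2=\alpha^2\sigma_0^2$. Apply Lemma~\ref{lem:add} with $\beta=(n\alpha^2)^{-1/4}$, and then let $\eta\to0$.

\subsection{The Bayes Error}

Write $h=h_r$, so that $\sqrt r\le h\le1/4$. By the definition of $h_r$,
\[
|\{|\wh\tau|<h\}|\le r/h^2\le|\{|\wh\tau|\le h\}|.
\]
We use the convention $\sgn0=1$.

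\lead{Upper bound} The estimator $\Pn[\sgn(\wh\tau(X))(Y-1/2)]$ has variance at most $1/(4n)$. Its bias has size $2\int_E|\tau|$, where $E=\{\tau\sgn\wh\tau<0\}$. We bound this by the usual margin argument~\cite{at}. On $E$ we have $|\tau-\wh\tau|=|\tau|+|\wh\tau|$, and so
\[
|\tau|\le(\tau-\wh\tau)^2/h+h\,\mathbf 1\{|\wh\tau|<h\}.
\]
The bias is therefore at most $4r/h$ in size.

\lead{Lower bound} Let $S=\{|\wh\tau|\le h\}$ and $w=r/(4h^2|S|)\le1/4$. Let $\tau_+$, $\tau_-$ and $\tau_0$ equal $h$, $-h$ and $0$ on $S$, and equal $\wh\tau$ elsewhere. The mixtures
\[
(1-w)\delta_{\wh\tau}+\tfrac w2(\delta_{\tau_+}+\delta_{\tau_-})\qquad\text{and}\qquad(1-w)\delta_{\wh\tau}+w\delta_{\tau_0}
\]
have the same density, and both have pilot error at most $4wh^2|S|=r$. Their targets differ by $wh|S|=r/(4h)$. Theorem~\ref{thm:convex} gives $\M\ge(r/h)^2/64$.

Finally, the states $\tau=\wh\tau+\sgn(\wh\tau)(1+z)/(8\sqrt n)$, for $|z|\le1$, lie in the model and have $I(z)\le1$. Their target is affine with slope $1/(8\sqrt n)$. Lemma~\ref{lem:info} gives $\M\ge1/(256n)$. \qed

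\section{Proof of Theorem~\ref{thm:adapt}}

\subsection{Upper Bound}

We combine medians of means with Lepski's method~\cite{lepski}. Put $J=\lceil\log_2n\rceil$ and $K=\lceil24\log n\rceil$. If $n<K$, then $n$ is bounded and the estimator $0$ suffices. So assume $n\ge K$.

For $0\le j\le J$, let $\mathcal H_j$ be the union of the models $\G(r\rho)$ with $\Lin(r\rho)\le4^{-j}$. These models are nested, so each finite subset of $\mathcal H_j$ lies in one of them. Lemma~\ref{lem:compact} gives $g_j$ with $\mathcal R_u(g_j)\le4^{-j}$ on $\mathcal H_j$.

Form $K$ disjoint blocks of size $\lfloor n/K\rfloor\ge n/(2K)$. Let $I_j$ be the closed interval of radius $2\sqrt{2K}\,2^{-j}$ centered at the median of the block averages of $g_j$. On $\mathcal H_j$, each block average has mean squared error at most $2K4^{-j}$. The inequalities of Chebyshev and Hoeffding show that $I_j$ misses $T(u)$ with probability at most $e^{-K/8}\le n^{-3}$.

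Output the midpoint of $[-1,1]\cap I_0\cap\dots\cap I_l$, for the largest $l\le J$ that makes this set nonempty. Output $0$ if there is no such $l$.

Let $u\in\G(r\rho)$, and let $j^*$ be the largest $j\le J$ with $\Lin(r\rho)\le4^{-j}$. It exists because $\Lin(r\rho)\le1$. With probability at least $1-(J+1)n^{-3}$, all of $I_0,\dots,I_{j^*}$ contain $T(u)$. The output then lies in $I_{j^*}$. Hence the risk is at most
\[
32K4^{-j^*}+4(J+1)n^{-3}.
\]
Since $4^{-j^*}\le4\Lin(r\rho)+n^{-2}$, Theorem~\ref{thm:main} completes the proof.

\subsection{Lower Bounds}

\lead{One radius} This is the constrained risk argument of~\cite{bl}, which is also used in Appendix~D of~\cite{bkw}. Let $X$ be uniform, $Y$ binary and $T=\int\mu$, with $\|\mu-1/2\|^2\le r$. Then $\M(0)=0$, and $\M(r)\le1/(4n)$ for all $r$.

Suppose that the bound holds with a factor $K_n\le\sqrt n$ in place of $\log n$. The risk at $\mu\equiv1/2$ is then $O(n^{-3/2})$. Let $\delta^2=(\log n)/(16n)$. The likelihood ratio of $\mu\equiv1/2+\delta$ to $\mu\equiv1/2$ has second moment $(1+4\delta^2)^n\le n^{1/4}$. By Cauchy--Schwarz, the mean of $\wh T$ under $\mu\equiv1/2+\delta$ is $1/2+O(n^{-5/8})$. The risk there is thus at least $(1-o(1))\delta^2$, which forces $K_n\gtrsim\log n$.

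\lead{Two radii} Let $X$ be uniform and $Y\in\{-1,0,1\}$. Write $\mu(x)$ and $v(x)$ for the conditional mean and variance, and put
\[
T=\int v,\qquad C_1=\int\mu^2,\qquad C_2=\int(v-1/4)^2 .
\]
Take $\rr=(1/4,0)$ and $\rr'=(0,1/16)$. On $\G(\rr)$ the target equals $1/4$, so $\M(\rr)=0$. On $\G(\rr')$ the one-step estimator $\Pn Y^2$ is unbiased, so $\M(\rr')\le1/(4n)$.

Let $u_\pm$ be the states under which $Y$ is uniform on $\{0,\pm1\}$, meaning $\{0,1\}$ for $u_+$ and $\{0,-1\}$ for $u_-$. Both lie in $\G(\rr)$, and $\Pn Y^2$ has bias $1/4$ under each. Their equal mixture has target $1/4$. Its density, viewed as a single state, has $\mu=0$ and $v=1/2$. That state lies in $\G(\rr')$ and has target $1/2$. By Theorem~\ref{thm:convex}, every estimator has worst-case risk at least $(1/8)^2$ over one of the two models. \qed

\end{document}
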